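\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Moment growth for the critical 2d Stochastic Heat Flow]{A short proof of double exponential moment growth for the critical 2d Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical $2d$ Stochastic Heat Flow (SHF) is the scaling limit of $2+1$ dimensional directed polymers at the transition from weak to strong disorder. Ganguly and Nam proved that its $h^{th}$ moment is at least $\exp(\exp(c_0h))$ by studying Gaussian Free Fields on Feynman diagrams. We deduce their theorem from the formula for the variance. On a space-time box of duration $1/n$ and width $1/\sqrt n$ the variance is of order $1/\log n$, and counting pairings of $h$ random walks shows that the $L^h$ norm is at least of order $\sqrt{h/\log n}$. By H\"older's inequality for a spectral measure, passing from time $1/n$ to time $1$ raises this bound to the power $n$. Taking $n\approx e^{c_0h}$ finishes the proof. Neither the diagram expansion of the higher moments nor the delta-Bose Hamiltonian is needed. The same steps show that $c_0$ can be any number below the predicted optimal value $2.148\ldots$
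\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Stochastic Heat Equation in the plane, driven by a space-time white noise $\xi$, reads
\begin{equation}\label{SHE}
\partial_t Z=\tfrac12\Delta Z+\beta\xi Z,\qquad t>0,\ x\in\R^2 .
\end{equation}
To give it a meaning, one cuts off the noise at a small scale and sends $\beta$ to zero logarithmically in that scale. There is a phase transition in this limit \cite{CSZ17}. At the critical point, the second moment was computed in \cite{BC}, the third in \cite{CSZ19} and all the others in \cite{GQT}. The limiting random object was then constructed by Caravenna, Sun and Zygouras \cite{CSZ23} from directed polymers. We recall their construction, since two of our three lemmas are proved for the polymer.

Let $(\omega(r,x))_{r\ge1,x\in\Z^2}$ be independent standard Gaussians, and let $\mathrm E_x$ denote expectation for a simple random walk $S$ on $\Z^2$ started at $x$. The partition function is
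\begin{equation}\label{polymer}
Z^\beta_m(x,y):=\mathrm E_x\Big[\exp\Big(\sum_{r=1}^{m-1}\big(\beta\omega(r,S_r)-\tfrac12\beta^2\big)\Big)\ind_{\{S_m=y\}}\Big].
\end{equation}
For $\theta\in\R$, the critical window is given by
\[
e^{\beta_N^2}-1=\frac1{R_N}\Big(1+\frac{\theta+o(1)}{\log N}\Big),
\]
where $R_N\sim\frac1\pi\log N$ is the mean number of meetings, at times $1,\dots,N$, of two independent walks started at the origin. Write $[u]$ for the even integer closest to $u\in\R$, and $\llbracket x\rrbracket$ for the point of $\{z\in\Z^2:z_1+z_2\text{ is even}\}$ closest to $x\in\R^2$.

\begin{theorem}[{\cite[Theorem 1.1]{CSZ23}}]\label{construction}
For $\theta\in\R$ and $t>0$, the random measures
\[
\frac N4\,Z^{\beta_N}_{[Nt]}\big(\llbracket\sqrt Nx\rrbracket,\llbracket\sqrt Ny\rrbracket\big)\,\dd x\,\dd y
\]
on $\R^2\times\R^2$ converge in law as $N\to\infty$, in the vague topology. The limit $\sZ^\theta_t(\dd x,\dd y)$ is the critical $2d$ Stochastic Heat Flow between times $0$ and $t$.
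\end{theorem}

The limit is the same for non-Gaussian disorder, so our choice of $\omega$ is no restriction. For a function $\varphi\ge0$ on $\R^2$, we study the moments of
\[
X_\varphi:=\iint\varphi(x)\,\sZ_1^\theta(\dd x,\dd y).
\]

The $h^{th}$ moment is governed by a system of $h$ planar bosons with point interactions. Rajeev \cite{Raj} predicted that their binding energy is exponential in $h$, which suggests that $\E[X_\varphi^h]$ is doubly exponential. Hammer and Son \cite{HS} predicted the exponential rate to be
\begin{equation}\label{cstar}
c_*:=4\pi\sup_{0\ne u\in H^1(\R^2)}\frac{\|u\|_{L^4}^4}{\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2}\approx2.148 ;
\end{equation}
see \cite{Wei} for the numerical value and \cite{WN} for the corresponding prediction about the SHF.

For compactly supported $\varphi$, the upper bound $\E[X_\varphi^h]\le\exp(\exp(Ch^2))$ comes from \cite{GQT}, and Li and Wang \cite{LW} recently replaced $h^2$ by $h\log h$. In the other direction, \cite{CSZgmc} obtained $\exp(ch^2)$ from the Gaussian correlation inequality. The double exponential lower bound is due to Ganguly and Nam \cite{GN}, and their theorem is also the input for the lower bounds on moments in \cite{LW}. Finally, Frank and Seiringer \cite{FS} have proved that the binding energy of the bosons is $\exp((c_*+o(1))h)$.

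\subsection{Results}
The purpose of this article is to give a short proof of the main theorem of \cite{GN}.

\begin{theorem}[{\cite[Theorem 1.2]{GN}}]\label{main}
There is an absolute constant $c_0>0$ with the following property. If $\theta\in\R$, and $\varphi:\R^2\to[0,\infty)$ is continuous with $\varphi(0)>0$, then
\[
\E[X_\varphi^h]\ge\exp\big(\exp(c_0h)\big)
\]
for all sufficiently large integers $h$.
\end{theorem}

The constant is left unspecified in \cite{GN}. With a more careful choice of parameters, our proof reaches the predicted one.

\begin{theorem}\label{sharp}
Theorem \ref{main} holds with any $c_0\in(0,c_*)$.
\end{theorem}

The counterpart of Theorem \ref{sharp} for the binding energy is the easier half of the theorem of \cite{FS}; see also the computation of the mean-field energy in \cite{LW}. To our knowledge the statement about moments is new. We do not prove upper bounds here.

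\begin{remark}
Both theorems hold at any time $t>0$. Indeed, by the scaling relation in \cite[Theorem 1.2]{CSZ23}, changing the time from $1$ to $t$ has the same effect as replacing $\theta$ by $\theta+\log t$ and $\varphi$ by $t\varphi(\sqrt t\,\cdot)$.
\end{remark}

\section{Preliminaries and key ideas}\label{sec2}

Besides Theorem \ref{construction}, we quote two facts, both from the paper that constructs the SHF. The first is the formula for the mean and covariance \cite[Theorem 1.2]{CSZ23}. With $g_t(x):=\frac1{2\pi t}e^{-|x|^2/(2t)}$,
\begin{align}
\E[\sZ^\theta_t(\dd x,\dd y)]&=\tfrac12\,g_{t/2}(y-x)\,\dd x\,\dd y,\label{mean}\\
\Cov[\sZ^\theta_t(\dd x,\dd y),\sZ^\theta_t(\dd x',\dd y')]&=\tfrac12\,K^\theta_t(x,x';y,y')\,\dd x\,\dd y\,\dd x'\,\dd y',\label{cov}
\end{align}
where
\[
K^\theta_t(x,x';y,y'):=\pi\,g_{t/4}\big(\tfrac{y+y'}2-\tfrac{x+x'}2\big)\!\!\iint\limits_{0<a<b<t}\!\! g_a(x'-x)\,G_\theta(b-a)\,g_{t-b}(y'-y)\,\dd a\,\dd b
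\]
and, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{G}
G_\theta(u):=\int_0^\infty\frac{e^{(\theta-\gamma)p}\,p\,u^{p-1}}{\Gamma(p+1)}\,\dd p .
\end{equation}

To state the second fact, call $\psi:\R^2\to[0,\infty)$ a \emph{profile} if it is continuous, compactly supported and $\int\psi^2=1$. If $\psi$ is a profile, then so is
\[
\psi_r(x):=\sqrt r\,\psi(\sqrt r\,x)\qquad(r>0).
\]
We test the SHF against the same profile at both ends:
\[
W_t(\psi):=2\iint\psi(x)\psi(y)\,\sZ^\theta_t(\dd x,\dd y).
\]
The discrete version of this variable is
\[
Y_{N,m}:=\sum_{x,y\in\Z^2}f_N(x)\,Z_m^{\beta_N}(x,y)\,f_N(y),\qquad
f_N(x):=\sqrt{\tfrac N2}\int_{\{u:\,\llbracket\sqrt Nu\rrbracket=x\}}\psi(u)\,\dd u .
\]
Each nonempty cell in the last integral has area $2/N$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{norm}
\sum_xf_N(x)^2\le1 .
\end{equation}
By Theorem \ref{construction}, $Y_{N,[Nt]}$ converges in law to $W_t(\psi)$. The second fact is that
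\[
\limsup_{N\to\infty}\E\big[Y_{N,[Nt]}^h\big]<\infty
\]
for each fixed profile $\psi$, time $t\in(0,1]$ and integer $h\ge1$; see \cite[Theorem 6.1]{CSZ23}, or \cite[Theorem 9.1]{CSZsurvey}. This is an upper bound, and we need no information on how it depends on $h$. It serves only to give uniform integrability, and hence
\begin{equation}\label{conv}
\lim_{N\to\infty}\E\big[Y_{N,[Nt]}^h\big]=\E\big[W_t(\psi)^h\big]<\infty .
\end{equation}

The discrete moments are easy to write down. Give a nearest-neighbour path $S=(S_0,\dots,S_m)$ the mass $\nu(S):=4^{-m}f_N(S_0)f_N(S_m)\ge0$. Expand $Y_{N,m}^h$ as a sum over $h$ paths and average over $\omega$. A space-time site visited by $p$ of the paths contributes $\E[e^{p\beta_N\omega-p\beta_N^2/2}]=e^{\beta_N^2\binom p2}$. Therefore
\begin{equation}\label{replica}
\E\big[Y_{N,m}^h\big]=\int\prod_{1\le i<j\le h}e^{\beta_N^2L_{ij}}\,\dd\nu^{\otimes h}(S^1,\dots,S^h),
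\qquad L_{ij}:=\sum_{r=1}^{m-1}\ind_{\{S^i_r=S^j_r\}} .
\end{equation}

\subsection{Key idea}
Write $\|W\|_h:=\E[W^h]^{1/h}$ for a random variable $W\ge0$. The whole proof is the chain
\begin{equation}\label{chain}
Cn\,\|X_\varphi\|_h\ \ge\ \|W_1(\psi_n)\|_h\ \ge\ \|W_{1/n}(\psi_n)\|_h^{\,n}\ \ge\ \Big(\frac{c\,h}{\log n}\Big)^{n/2},
\end{equation}
with $\log n$ a small multiple of $h$. The first inequality is a pointwise comparison of test functions. The second holds because \eqref{replica} is a diagonal matrix element of the $m^{th}$ power of a symmetric operator. This is the reason for using the same $L^2$-normalized profile at both ends. For the third, we split the $h$ walks into pairs in all possible ways and discard the interactions between different pairs. The pairs are then independent, and each contributes the variance, which is of order $1/\log n$.

The competition between $h$ and a logarithm also drives the proof in \cite{GN}. There it is extracted from Feynman diagrams with exponentially many collisions. Their spatial integrals are estimated through the Gaussian Free Field and the Matrix-Tree theorem, the gaps between collisions are controlled combinatorially, and a monotonicity property of the correlation kernel transfers the bound from a Gaussian test function to $\varphi$. In \eqref{chain}, the second inequality takes care of all the repeated collisions, so we never evaluate an integral involving more than two walks.

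The choice of $\psi_n$ follows the picture in \cite{Raj,HS} of an exponentially small droplet in which all particles share one wave function. In \cite[Section 3]{FS} this picture becomes a short variational estimate of the energy. To reach Theorem \ref{main} from that estimate, one would also need the construction of the renormalized $h$-body Hamiltonian, its identification with the moments of the SHF, and a passage from the bottom of its spectrum to a fixed time and test function. None of these is required below. The general principle of confining paths so that they collide more often is classical in the study of intermittency \cite{CM}. For planar polymers, the resulting blow-up of moments of order larger than $C\log N$ appears in \cite[Theorem 1.3]{CZ}.

\subsection{Organization of the article}
Section \ref{sec3} proves the last two inequalities in \eqref{chain}. Section \ref{sec4} proves the first one and concludes the proof of Theorem \ref{main}. Section \ref{sec5}, which is not needed for Theorem \ref{main}, proves Theorem \ref{sharp}.

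\section{Moments for concentrated initial data}\label{sec3}

We first prove a version of Theorem \ref{main} for test functions that shrink as $h$ grows.

\begin{proposition}\label{concentrated}
For every profile $\psi$ there is $c_0>0$, depending only on $\psi$, such that for every $\theta\in\R$ and all sufficiently large $h$,
\[
\|W_1(\psi_n)\|_h\ge e^n,\qquad\text{where } n:=\lceil e^{c_0h}\rceil .
\]
\end{proposition}

\subsection{From short times to time one}
The next lemma is the standard log-convexity of a symmetric semigroup.

\begin{lemma}\label{time}
For every profile $\psi$ and all integers $h,n\ge1$,
\[
\|W_1(\psi)\|_h\ge\|W_{1/n}(\psi)\|_h^{\,n}.
\]
\end{lemma}

\begin{proof}
On $\ell^2((\Z^2)^h)$, let $P$ be the transition operator of $h$ independent simple random walks. Let $U$ be multiplication by the bounded function $\exp(\beta_N^2\sum_{i<j}\ind_{\{x_i=x_j\}})\ge1$. Put
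\[
T:=U^{1/2}PU^{1/2},\qquad v:=U^{-1/2}f_N^{\otimes h}.
\]
Then $T$ is bounded and self-adjoint, and $\|v\|\le1$ by \eqref{norm}. So the spectral measure $\rho$ of $T$ at $v$ has total mass at most $1$. By \eqref{replica}, for every $m\ge1$,
\[
\E\big[Y_{N,m}^h\big]=\big\langle f_N^{\otimes h},(PU)^{m-1}Pf_N^{\otimes h}\big\rangle=\langle v,T^mv\rangle=\int\lambda^m\,\rho(\dd\lambda).
\]
If $m$ is even, then $\lambda^m\ge0$, and H\"older's inequality gives
\[
\E\big[Y_{N,m}^h\big]^n\le\E\big[Y_{N,mn}^h\big].
\]
Take $N=mn$, let $m\to\infty$ through the even integers, and apply \eqref{conv}.
\end{proof}

\subsection{Counting pairings}
Next we bound a high moment by means of the first two.

\begin{lemma}\label{pairs}
Let $\psi$ be a profile and $t\in(0,1]$. Let $\mu$ and $\sigma^2$ be the mean and variance of $W_t(\psi)$. For integers $k\ge1$ and $h\ge2k$,
\[
\E\big[W_t(\psi)^h\big]\ge\binom h{2k}(2k-1)!!\;\sigma^{2k}\mu^{h-2k}.
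\]
In particular, $\|W_t(\psi)\|_{2k}^2\ge k\sigma^2/e$.
\end{lemma}

\begin{proof}
In \eqref{replica}, write $e^{\beta_N^2L_{ij}}=1+u_{ij}$, where $u_{ij}\ge0$ depends only on $S^i$ and $S^j$. The cases $h=1,2$ of \eqref{replica} say that $\nu$ has total mass $\E[Y_{N,m}]$ and that $\int u_{12}\,\dd\nu^{\otimes2}=\Var(Y_{N,m})$.

All terms in the expansion of $\prod_{i<j}(1+u_{ij})$ are non-negative. Keep only the products $u_{i_1j_1}\cdots u_{i_kj_k}$ over $k$ disjoint pairs. There are $\binom h{2k}(2k-1)!!$ of them, and by Fubini's theorem each has integral $\Var(Y_{N,m})^k\,\E[Y_{N,m}]^{h-2k}$. Taking $m=[Nt]$ and applying \eqref{conv} proves the first claim. The second is the case $h=2k$, since $(2k-1)!!\ge k!\ge(k/e)^k$.
\end{proof}

\begin{remark}
The stronger bound $\mu^h(1+\sigma^2/\mu^2)^{\binom h2}$ follows from the moment comparison inequality of Liu and Xie \cite{LX}, which rests on Gaussian convexity. An earlier bound of this type is in \cite{CSZgmc}. For our purposes the terms indexed by disjoint pairs suffice, and these require no correlation inequality.
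\end{remark}

\subsection{The variance on a small box}

\begin{lemma}\label{variance}
For every profile $\psi$ there is $\kappa(\psi)>0$ such that, for every $\theta\in\R$,
\[
\liminf_{n\to\infty}\ (\log n)\Var\big(W_{1/n}(\psi_n)\big)\ge\kappa(\psi).
\]
\end{lemma}

\begin{proof}
For $t,a,b\ge0$ define
\begin{align*}
\chi_a(z)&:=\int\psi\big(z-\tfrac12\sqrt a\,w\big)\,\psi\big(z+\tfrac12\sqrt a\,w\big)\,g_1(w)\,\dd w,\\
\Phi_\psi(t,a,b)&:=\iint\chi_a(z)\,\chi_b(z+\sqrt t\,w)\,g_{1/4}(w)\,\dd z\,\dd w .
\end{align*}
Passing to the midpoints and differences of $(x,x')$ and $(y,y')$ in \eqref{cov} gives
\begin{equation}\label{varformula}
\Var\big(W_t(\psi)\big)=2\pi\iint\limits_{0<a<b<t}\Phi_\psi(t,a,t-b)\,G_\theta(b-a)\,\dd a\,\dd b .
\end{equation}
The function $\chi_a(z)$ is bounded and jointly continuous. It vanishes outside the convex hull of the support of $\psi$, and is positive wherever $\psi(z)>0$. Hence $\Phi_\psi$ is continuous and strictly positive on $[0,\infty)^3$, and
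\begin{equation}\label{kappa}
\kappa(\psi):=2\pi\min_{a,b\in[0,1]}\Phi_\psi(1,a,b)>0 .
\end{equation}
Replacing $\psi$ by $\psi_r$ turns $\chi_a(z)$ into $r\chi_{ra}(\sqrt r\,z)$, so
\begin{equation}\label{scaling}
\Phi_{\psi_r}(t,a,b)=r\,\Phi_\psi(rt,ra,rb).
\end{equation}
Combining \eqref{varformula}--\eqref{scaling}, and then integrating \eqref{G}, we get
\[
\Var\big(W_{1/n}(\psi_n)\big)\ge\kappa(\psi)\,n\!\!\iint\limits_{0<a<b<1/n}\!\!G_\theta(b-a)\,\dd a\,\dd b
=\kappa(\psi)\int_0^\infty\frac{e^{(\theta-\gamma)p}\,n^{-p}}{\Gamma(p+2)}\,\dd p .
\]
Substitute $p=q/\log n$. This produces a factor $1/\log n$, and the integrand tends to $e^{-q}$ as $n\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{concentrated}]
Set $c_0:=\kappa(\psi)/50$, $k:=\lfloor h/2\rfloor$ and $\sigma^2:=\Var(W_{1/n}(\psi_n))$. As $h\to\infty$ we have $k/\log n\to1/(2c_0)$, so Lemma \ref{variance} gives
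\[
\liminf_{h\to\infty}k\sigma^2\ge25>e^3 .
\]
By Lemma \ref{pairs}, for large $h$,
\[
\|W_{1/n}(\psi_n)\|_h\ge\|W_{1/n}(\psi_n)\|_{2k}\ge\sqrt{k\sigma^2/e}\ge e .
\]
Now apply Lemma \ref{time} to the profile $\psi_n$.
\end{proof}

\section{From concentrated to general test functions}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be any profile. For large $n$ we have $\varphi\ge\varphi(0)/2$ on the support of $\psi_n$. Hence $2\psi_n(x)\psi_n(y)\le Cn\,\varphi(x)$ for all $x,y$, where $C:=4(\max\psi)^2/\varphi(0)$. Since $\sZ_1^\theta$ is a non-negative measure,
\begin{equation}\label{compare}
X_\varphi\ge\frac{W_1(\psi_n)}{Cn}.
\end{equation}
Now take $\psi$ to be the profile proportional to $(1-|x|)_+$, so that the constant $c_0$ of Proposition \ref{concentrated} is absolute. With $n=\lceil e^{c_0h}\rceil$ and $h$ large,
\[
\E[X_\varphi^h]\ge\Big(\frac{e^n}{Cn}\Big)^h\ge e^n\ge\exp\big(\exp(c_0h)\big).\qedhere
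\]
\end{proof}

\begin{remark}
The freedom of the endpoint $y$ played no role. The same proof applies to $\iint F(x,y)\,\sZ^\theta_1(\dd x,\dd y)$ for any measurable $F\ge0$ that is bounded away from zero near $(0,0)$.
\end{remark}

\section{The constant in the exponent}\label{sec5}

The argument only needs $\|W_{1/n}(\psi_n)\|_h$ to stay above some constant larger than $1$. To allow the largest possible $n$, we take a wide profile, so that the mean is close to $1$, and pair up only a small fraction of the walks.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $c_0\in(0,c_*)$. The supremum in \eqref{cstar} can be restricted to smooth profiles: replace $u$ by $|u|$, cut off, mollify and normalize. So there are a smooth profile $\phi$ and a number $A$ with
\[
D:=\tfrac14\|\nabla\phi\|_{L^2}^2<A<\frac{\pi}{c_0}\|\phi\|_{L^4}^4 .
\]
Since $\Phi_\phi$ is continuous and $\Phi_\phi(0,0,0)=\|\phi\|_{L^4}^4$, it follows from \eqref{kappa} and \eqref{scaling} that $\kappa(\phi_s)/s\to2\pi\|\phi\|_{L^4}^4$ as $s\downarrow0$. We may therefore fix $s>0$ so small that $\psi:=\phi_s$ and $\alpha:=As$ satisfy
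\[
\alpha<\tfrac12,\qquad\kappa(\psi)>2c_0\alpha,\qquad
2\delta:=\alpha-sD+2\alpha\log(1-2\alpha)>0 .
\]
The last condition can be met because the expression equals $(A-D)s+O(s^2)$.

Let $n:=\lceil e^{c_0h}\rceil$ and $k:=\lfloor\alpha h\rfloor$, and let $\mu$ and $\sigma^2$ be the mean and variance of $W_{1/n}(\psi_n)$. By \eqref{mean}, scaling and Plancherel's theorem,
\[
\mu=\iint\phi(x)\,g_{s/2}(y-x)\,\phi(y)\,\dd x\,\dd y=\int e^{-s|\zeta|^2/4}\,|\widehat\phi(\zeta)|^2\,\dd\zeta ,
\]
where $|\widehat\phi|^2$ is a probability density. Thus $\mu\le1$, and $\mu\ge e^{-sD}$ by Jensen's inequality. For large $h$, Lemma \ref{variance} gives $h\sigma^2\ge2\alpha$, and so $h^2\sigma^2/2\ge k$. Lemma \ref{pairs} now yields
\[
\E\big[W_{1/n}(\psi_n)^h\big]\ge\frac{(h-2k)^{2k}}{2^k\,k!}\,\sigma^{2k}\mu^h\ge(1-2\alpha)^{2k}\,\frac{k^k}{k!}\,e^{-sDh}=e^{2\delta h+o(h)},
\]
where the last step is Stirling's formula. Hence $\|W_{1/n}(\psi_n)\|_h\ge e^\delta$ for large $h$. By Lemma \ref{time} and \eqref{compare}, for large $h$,
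\[
\E[X_\varphi^h]\ge\Big(\frac{e^{\delta n}}{Cn}\Big)^h\ge e^n\ge\exp\big(\exp(c_0h)\big).\qedhere
\]
\end{proof}

\end{document}
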